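\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal T}
\newcommand{\C}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\title{Optimal Root Finding for Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Problem definition:} How many evaluations of an $L$-Lipschitz convex function $f$ on $[0,1]$ are needed to solve $f(x)=0$ up to a residual $\eps$? The known guarantees for bisection, Newton's method and the secant method all amount to a factor of two per evaluation.
\textbf{Methodology/results:} We determine the deterministic worst-case number of evaluations exactly, for every $L$ and $\eps$, through a recursion on functions of one variable. The answer is $\log_\lambda(L/\eps)+O(1)$, where $\lambda$ is the growth rate of the recursion and $3.44<\lambda\le3.5$. An optimal method needs only function values: no local information, including derivatives of all orders, saves a single evaluation.
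\textbf{Algorithmic implications:} A closed-form rule guarantees a residual of at most $L/3.44^n$ after $n$ evaluations. For minimizing a univariate convex function with a first-order oracle, we place the constant in front of $\log_2(1/\eps)$ between $0.553$ and $2/3$, whereas the classical bounds are $1/5$ and $1$. We do not close this last gap.
\end{abstract}

\section{Introduction}

We study how to solve a scalar equation $f(x)=0$ when $f$ is convex and expensive to evaluate. This task is the outer loop of many algorithms. In fractional programming \citep{dinkelbach,radzik} and in level-set methods \citep{aravkin}, $f$ is the value function of a parametric optimization problem, so each evaluation requires solving an entire subproblem. The residual $|f(x)|$ measures the suboptimality or the constraint violation of the resulting solution.

Convexity gives useful information: the function lies below each of its chords and above their extensions. It is less clear that this helps in the worst case. The function may be very steep, or may have kinks at every scale, and then the fast local convergence of Newton's method gives no uniform guarantee. Indeed, the standard global bounds for the Newton and secant methods have the same leading term, $\log_2(1/\eps)$, as the bound for bisection, which ignores convexity.

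We have two objectives. The first is to find an \emph{optimal} method for convex equations, in the sense in which Fibonacci search is optimal for unimodal functions. The second is to measure how much convexity helps in \emph{line search}. We treat both as games between a decision-maker, who selects evaluation points, and Nature, who may answer with any convex function consistent with the past.

\subsection{Main Contributions}

\noindent\textbf{An exact characterization.}
Theorem~\ref{thm:exact} gives explicit thresholds $A_1=1$, $A_2=5$, $A_3=19.02\ldots$ such that $n$ evaluations suffice if and only if $L/(2\eps)\le1+A_{n+1}$. The proof reduces the history of the game to two numbers, a function value and a ratio of lengths. An evaluation splits the ratio into two factors, one for each sign of the answer, and this yields a recursion in one variable. The upper bound uses values only, and the lower bound holds for every local oracle.

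\medskip\noindent\textbf{The value of an evaluation and a near-optimal policy.}
Theorem~\ref{thm:rate} shows that $A_n$ is of exact order $\lambda^n$ for a constant $\lambda\in(3.44,3.5]$. Convexity therefore removes about $44\%$ of the evaluations that bisection needs. Proposition~\ref{prop:rule} gives a closed-form policy that does not depend on $\eps$ and whose leading term is within $1.4\%$ of the optimum.

\medskip\noindent\textbf{New bounds for line search.}
Theorem~\ref{thm:min} shows that minimizing a convex function with a first-order oracle takes at least $(1-o(1))\log_\lambda(L/\eps)$ and at most $\frac23\log_2(L/\eps)+O(1)$ evaluations. With values alone, we obtain the constant $4/3$, against $1.44\ldots$ for golden-section search. For minimization our bounds do not match.

\subsection{Literature Review}

Minimax search goes back to \citet{kiefer}, who proved the optimality of Fibonacci search. Optimal methods for nonlinear equations, under both location and residual criteria, are surveyed by \citet{sikorski}; on several large classes of functions, bisection or a variant of it is optimal. The closest work to ours is that of \citet{gross}, who search for the zero of a convex function by dynamic programming. They measure the error in the \emph{location} of the zero, whereas we measure the residual. The idea of summarizing the past by a chord and an extended secant is theirs. To our knowledge, neither the optimal method nor the optimal rate was known for the residual.

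For the residual, \citet{radzik} analyzes Newton's method through the product of the value and the slope, which falls by a factor of four at each step. \citet{aravkin} prove global bounds for inexact Newton and secant methods, with leading term $\log_2(1/\eps)$ when evaluations are exact. \citet{dadush} accelerate the Newton--Dinkelbach method and measure progress by a Bregman divergence. Our potential for minimization is a product of two such divergences.

For first-order minimization of a univariate convex function with variation at most $V$, the classical bounds are $\frac15\log_2(V/\eps)-1$ and $\lceil\log_2(V/\eps)\rceil$ \citep[Lecture~1]{nemirovski}. Our lower bound also uses a resisting oracle on nested intervals. \citet{orseau} design line searches from the envelopes of a convex function, and their first-order method at least halves the interval of candidate minimizers at each step. Optimal search for a convex minimum was also studied by \citet{chernousko} and \citet{sonnevend}. We have not been able to compare constants with these two papers, so we claim no priority over them for the upper bounds in Theorem~\ref{thm:min}. Among recent works, \citet{obozov} determine oracle complexities in every dimension up to constant factors, and \citet{carpentier} obtain the optimal order for noisy univariate minimization. Our concern is the exact count, or its leading constant.

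\section{Problem Formulation}

Fix $L>2\eps>0$. Let $\C(L,\eps)$ be the class of convex $L$-Lipschitz functions $f:[0,1]\to\mathbb R$ with
\[
f(0)<-\eps\qquad\text{and}\qquad f(1)>\eps .
\]
These conditions say that the endpoints enclose a root and that neither is already acceptable. Other intervals are covered by rescaling.

\medskip\noindent\textbf{Policies and performance.}
A policy with budget $n$ chooses $x_1,\ldots,x_n\in[0,1]$ and an output $x_{n+1}\in[0,1]$. Each point is a deterministic function of the previous answers. The policy \emph{succeeds} if $|f(x_{n+1})|\le\eps$ for every $f\in\C(L,\eps)$.

\medskip\noindent\textbf{Oracles.}
The \emph{value oracle} returns $f(x)$. An oracle is \emph{local} if it gives the same answer at $x$ for any two functions that agree near $x$. For example, it may return the value, the whole subdifferential and all one-sided derivatives. We write $N(L,\eps)$ for the least budget of a successful policy with the value oracle.

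\section{Reduction of Nature's Problem}\label{sec:reduction}

We proceed in three steps. Section~\ref{sec:shape} describes what the decision-maker needs to remember. Section~\ref{sec:worst} constructs functions for which nothing more can be learned. Section~\ref{sec:main} combines the two.

\paragraph{Notation.}
For a function $R:(0,\infty)\to[1,\infty]$, define
\begin{equation}\label{eq:T}
M_R(v)=\inf_{y>v}\frac{R(y)}{y-v}\quad(v\ge0),
\qquad
\T R(v)=R(v)\bigl(1+vM_R(v)\bigr)\quad(v>0).
\end{equation}
Let $R_0$ equal $1$ on $(0,1)$ and $\infty$ on $[1,\infty)$, and set
\begin{equation}\label{eq:rec}
R_{n+1}=\T R_n,\qquad m_n=M_{R_n}(0),\qquad A_0=0,\qquad A_{n+1}=A_n+m_n .
\end{equation}
Each $R_n$ is finite exactly on $(0,1)$. There, $R_1(v)=1/(1-v)$ and $R_2(v)=(1+v)^2/(1-v)^3$. This gives $m_0=1$, $m_1=4$ and $m_2=14.02\ldots$, the last attained at $y=(\sqrt{33}-5)/4$.

\subsection{Shape of Feasible Functions}\label{sec:shape}

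After a vertical shift, the task is to find a point at which a convex $L$-Lipschitz function $F$ takes a value in $[0,\eta]$, where $\eta>0$.

\begin{definition}
A \emph{window} is a pair $(a,z)$ with $0\le a\le z\le1$ and $F(a)\le0\le F(z)$. A \emph{bracket} $(a,z,b,H)$ is a window together with a point $b\in(z,1]$ at which $F(b)=H>0$. Its \emph{ratio} is $r=(b-a)/(b-z)$. It is \emph{$R$-small} if $r\le R(\eta/H)$.
\end{definition}

The point $z$ need not have been evaluated, because the sign of $F(z)$ is deduced from a lower envelope.

\begin{lemma}[Envelope bounds]\label{lem:env}
In a window, $F(z)\le L(z-a)$. In a bracket, $F(z)\le H(1-1/r)$. Let $x\in[a,z]$. If $F(x)\le0$, then $a$ may be replaced by $x$. If $H'=F(x)>0$, then $(a,z',x,H')$ is a bracket, where
\begin{equation}\label{eq:update}
z'=x-\frac{H'}{L}\quad\text{from a window},\qquad
z'=x-\frac{(b-x)H'}{H-H'}\quad\text{from a bracket},
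\end{equation}
and $H'<H$ in the second case.
\end{lemma}

All our root-finding policies update their information in this way. The next result says where to evaluate.

\begin{proposition}[One evaluation]\label{prop:step}
Let $R:(0,\infty)\to[1,\infty]$.
\begin{enumerate}
\item[(i)] If a bracket is $\T R$-small but not $R$-small, then evaluating $x=b-(b-z)R(\eta/H)$ yields an $R$-small bracket.
\item[(ii)] Let $A\ge0$. If a window satisfies $A\eta<L(z-a)\le(A+M_R(0))\eta$, then evaluating $x=z-A\eta/L$ yields an $R$-small bracket or a window with $L(z-a)=A\eta$.
\end{enumerate}
\end{proposition}

This explains the form of $\T$. The point $x$ splits the ratio as $r=\frac{b-x}{b-z}\cdot\frac{b-a}{b-x}$. With $v=\eta/H$, a nonpositive answer can be handled if the first factor is at most $R(v)$. Every positive answer can be handled if the second factor is at most $1+vM_R(v)$.

\subsection{Candidate Worst-case Functions}\label{sec:worst}

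Nature maintains a piecewise linear function and an interval on which she is still free to raise it.

\begin{definition}
A \emph{position} $(\Phi,a,z,b)$ consists of numbers $a<z<b\le\infty$ and a convex piecewise linear function $\Phi:\mathbb R\to[0,\infty)$ with slopes in $[0,L]$. The zero set of $\Phi$ is $(-\infty,z]$, and $\Phi$ is affine on $[z,b)$. If $b=\infty$, we require $\Phi(t)=L(t-z)^+$. The position is \emph{$k$-hard} if
\[
L(z-a)>A_k\eta\quad\text{when }b=\infty,\qquad
\frac{b-a}{b-z}>R_k\Bigl(\frac{\eta}{\Phi(b)}\Bigr)\quad\text{when }b<\infty .
\]
\end{definition}

Since $R_k$ is infinite on $[1,\infty)$, a $k$-hard position with $b<\infty$ has $\Phi(b)>\eta$. Hence, outside $(a,b)$, the function $\Phi$ is either zero or larger than $\eta$.

\begin{proposition}[Nature's response]\label{prop:nature}
For every $(k+1)$-hard position $(\Phi,a,z,b)$ with $k\ge0$ and every $x\in\mathbb R$, there is a $k$-hard position $(\Phi',a',z',b')$ such that $(a',b')\subseteq(a,b)$, $x\notin(a',b')$, $\Phi'\ge\Phi$, and $\Phi'=\Phi$ near every point outside $(a,b)$.
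\end{proposition}

Thus, once Nature has moved in response to $x$, she never again changes the function near $x$. She can afford to disclose all local information there.

\subsection{Main Characterization}\label{sec:main}

\begin{theorem}[Exact complexity]\label{thm:exact}
Let $L>2\eps>0$ and $n\ge0$. If
\begin{equation}\label{eq:threshold}
\frac{L}{2\eps}\le1+A_{n+1},
\end{equation}
then some policy with budget $n$ succeeds using the value oracle. Otherwise, no policy with budget $n$ succeeds using any local oracle, even on the nondecreasing piecewise linear functions in $\C(L,\eps)$.
\end{theorem}

With $0$, $1$ and $2$ evaluations, the largest values of $L/\eps$ that can be handled are $4$, $12$ and $40.04\ldots$. For bisection they are $4$, $8$ and $16$. The theorem also shows that derivatives have no worst-case value. In an application, this means that solving the subproblems is enough, and their dual solutions are not needed.

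\section{Value of an Evaluation and a Near-optimal Policy}\label{sec:rate}

We next quantify the growth of the thresholds.

\begin{theorem}[Optimal rate]\label{thm:rate}
There is a constant $\lambda$ with $881/256\le\lambda\le7/2$ such that
\begin{equation}\label{eq:growth}
\lambda^n\le A_{n+1}\le4\lambda^{n+5}\qquad\text{for all }n\ge0 .
\end{equation}
Consequently, $N(L,\eps)=\log_\lambda(L/\eps)+O(1)$.
\end{theorem}

The leading term lies between $0.553\log_2(L/\eps)$ and $0.561\log_2(L/\eps)$. We do not know a closed form for $\lambda$, but \eqref{eq:growth} encloses it in an interval of length $O(1/n)$ determined by $A_{n+1}$. Newton's method does not attain this rate. On $f(x)=x^4-2\eps$, started at $1$, its $n$th iterate is at least $(3/4)^n$. It therefore needs at least $\log_{256/81}(1/(3\eps))$ steps, and $256/81<3.17$.

The optimal policy uses the functions $R_n$. Replacing them by $(1+v)^5$ gives a simple rule. Let $\lambda_0=881/256=3.441\ldots$. Start from the window $(0,1)$, evaluate
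\begin{equation}\label{eq:rule}
x=z-\frac{z-a}{\lambda_0}\quad\text{in a window},\qquad
x=b-(b-z)\Bigl(1+\frac{r^{1/5}-1}{\lambda_0}\Bigr)^{5}\quad\text{in a bracket},
\end{equation}
and update as in Lemma~\ref{lem:env}.

\begin{proposition}[A closed-form policy]\label{prop:rule}
Let $F$ be convex and $L$-Lipschitz with $F(0)\le0\le F(1)$. After $n$ evaluations of rule \eqref{eq:rule}, the current point $z$ satisfies $0\le F(z)\le L\lambda_0^{-n}$.
\end{proposition}

In a bracket, the secant method would evaluate $z$. The rule deliberately steps past $z$, toward $a$. It does not depend on the target accuracy, so it can be stopped at any time.

\section{Applications to Line Search}\label{sec:min}

We now seek a point $x$ with $f(x)-\min f\le\eps$, where $f$ is convex and $L$-Lipschitz on $[0,1]$. A \emph{first-order oracle} returns $f(x)$ and a subgradient in $[-L,L]$.

\begin{theorem}[Univariate minimization]\label{thm:min}
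For deterministic policies, the following hold as $L/\eps\to\infty$.
\begin{enumerate}
\item[(i)] With any local oracle, at least $(1-o(1))\log_\lambda(L/\eps)$ evaluations are necessary.
\item[(ii)] With a first-order oracle, $\frac23\log_2(L/\eps)+O(1)$ evaluations suffice.
\item[(iii)] With the value oracle, $\frac43\log_2(L/\eps)+O(1)$ evaluations suffice.
\item[(iv)] With a first-order oracle and known $\min f$, $\log_\lambda(L/\eps)+O(1)$ evaluations suffice.
\end{enumerate}
Parts (i) and (ii) also hold for convex functions with $\max f-\min f\le L$ and no Lipschitz bound, with $O(\log\log(L/\eps))$ in place of $O(1)$.
\end{theorem}

The policy in (ii) is again explicit. Given $a<b$ with subgradients $g_a<0<g_b$, let
\begin{equation}\label{eq:D}
D=f(b)-f(a)-g_a(b-a),\qquad D'=f(a)-f(b)+g_b(b-a).
\end{equation}
The policy evaluates $a+\theta(b-a)$, where $\theta/(1-\theta)=(D'/D)^{2/3}$. Bisection corresponds to the exponent $0$, and evaluating at the intersection of the two tangents corresponds to the exponent $1$. With the exponent $2/3$, the product $DD'$ falls by a factor of at least eight at every step.

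\section{Conclusion}

We have determined the exact number of evaluations that a deterministic method needs to solve a convex equation to a given residual. Each evaluation is worth a factor $\lambda\in(3.44,3.5]$, derivatives add nothing, and a closed-form rule comes close to the optimum. The same construction narrows the constant for first-order univariate minimization to the interval $[0.553,2/3]$. We leave open the exact constants for minimization, with and without derivatives, and the question of whether randomization improves on $\lambda$.

\appendix

\section{Proof of Results in Section~\ref{sec:reduction}}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:env}}]
In a window, $F(t)\le L(t-a)$ for $t\ge a$. This gives the bound on $F(z)$ and shows that $z'\ge a$. The Lipschitz property also gives $F(z')\ge H'-L(x-z')=0$.

In a bracket, convexity gives $F(t)\le H(t-a)/(b-a)$ on $[a,b]$. At $t=z$ this is the stated bound. At $t=x$ it gives $H'<H$ and $H'(b-a)\le H(x-a)$, and the latter is equivalent to $z'\ge a$. The point $z'<x$ is the zero of the line through $(x,H')$ and $(b,H)$. A convex function lies above this line to the left of $x$, so $F(z')\ge0$.

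The case $F(x)\le0$ follows from the definitions.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:step}}]
(i) Let $v=\eta/H$. Since $1\le R(v)<r$, we have $x\in(a,z]$. If $F(x)\le0$, the new ratio is $(b-x)/(b-z)=R(v)$. Otherwise let $y=\eta/H'>v$, so that $(H-H')/H'=(y-v)/v$. By assumption,
\[
\frac{x-a}{b-x}=\frac{r}{R(v)}-1\le vM_R(v).
\]
By \eqref{eq:update}, the new ratio is
\[
\frac{x-a}{x-z'}=\frac{x-a}{b-x}\cdot\frac{y-v}{v}\le M_R(v)(y-v)\le R(y).
\]

(ii) Again $x\in(a,z]$. If $F(x)\le0$, the new window has $L(z-x)=A\eta$. Otherwise, with $y=\eta/H'$, the new ratio is $L(x-a)/H'\le M_R(0)\,y\le R(y)$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:nature}}]
If $b<\infty$, let $H=\Phi(b)$, $v=\eta/H$ and $x_0=b-(b-z)R_k(v)$. If $b=\infty$, let $x_0=z-A_k\eta/L$. Since $R_{k+1}\ge R_k\ge1$ and $A_{k+1}\ge A_k\ge0$, we have $x_0\in(a,z]$ in both cases.

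\smallskip\noindent\emph{Case 1: $x<x_0$.} Keep $\Phi$, $z$ and $b$, and set $a'=\max(a,x)$. Since $a'<x_0$, the new position is $k$-hard.

\smallskip\noindent\emph{Case 2: $x\ge x_0$.} We claim that there are $y,d>0$ such that
\begin{equation}\label{eq:yd}
\frac{x_0-a}{d}>R_k(y),
\end{equation}
and such that the line $\ell(t)=H'(t-x_0+d)/d$, with $H'=\eta/y$, has slope at most $L$ and lies strictly below $\Phi$ on $[b,\infty)$.

If $b=\infty$, hardness gives $L(x_0-a)>m_k\eta$. Choose $y$ with $L(x_0-a)>\eta R_k(y)/y$, and take $d=H'/L$. This proves the claim, as the last condition is vacuous.

If $b<\infty$, hardness gives $(x_0-a)/(b-x_0)>vM_{R_k}(v)$. Hence there is $y>v$ for which \eqref{eq:yd} holds with $d$ replaced by
\[
d_0=\frac{(b-x_0)v}{y-v}=\frac{(b-x_0)H'}{H-H'} .
\]
Take $d>d_0$ close enough to $d_0$ to preserve \eqref{eq:yd}. Then $\ell(b)<H$. The zero of $\ell$ is $x_0-d<z$, so its slope is less than $H/(b-z)\le L$. For $t\ge b$ we obtain $\ell(t)<H(t-z)/(b-z)\le\Phi(t)$, which proves the claim.

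Set $\Phi'=\max(\Phi,\ell)$, $a'=a$, $z'=x_0-d$ and $b'=x_0$. By \eqref{eq:yd}, $z'>a$. Thus $\ell<\Phi$ at every point outside $(a,b)$, and by continuity $\Phi'=\Phi$ near each such point. Since $\Phi$ vanishes up to $x_0$, we have $\Phi'=\ell$ on $[z',b']$ and $\Phi'(b')=\eta/y$. So $(\Phi',a',z',b')$ is a position, and it is $k$-hard by \eqref{eq:yd}. Finally, $x\ge b'$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:exact}}]
\emph{Step 1: sufficiency.} We prove the following by induction on $k\ge1$.
\begin{equation}\label{eq:suff}
\begin{gathered}
\text{From an $R_k$-small bracket, or a window with $L(z-a)\le A_k\eta$,}\\
\text{$k-1$ evaluations suffice to find a point where $0\le F\le\eta$.}
\end{gathered}
\end{equation}
For $k=1$, output $z$. In a window, $F(z)\le L(z-a)\le\eta$. In an $R_1$-small bracket, either $H\le\eta$ or $1-1/r\le\eta/H$, so $F(z)\le H(1-1/r)\le\eta$. Now suppose that the hypothesis of \eqref{eq:suff} holds for $k+1$ but not for $k$. By Proposition~\ref{prop:step} with $R=R_k$ and $A=A_k$, one evaluation makes it hold for $k$. This completes the induction.

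Let $F=f+\eps$ and $\eta=2\eps$. Since $F(0)<0$ and $F(1)>\eta$, the pair $(0,1-\eta/L)$ is a window. Condition \eqref{eq:threshold} says that $L(1-\eta/L)\le A_{n+1}\eta$, so \eqref{eq:suff} applies with $k=n+1$.

\smallskip\noindent\emph{Step 2: necessity.} If \eqref{eq:threshold} fails, it also fails for some $\eps'>\eps$. Let $\eta=2\eps'$ and $z=1-\eta/L$. The position $(L(\cdot-z)^+,0,z,\infty)$ is $(n+1)$-hard. For each of $x_1,\ldots,x_{n+1}$ in turn, Nature applies Proposition~\ref{prop:nature}. She answers each evaluation according to $\Phi-\eps'$, using the updated $\Phi$.

Let $f=\Phi-\eps'$ for the final $\Phi$. The intervals $(a,b)$ are nested, so no update changes the function near an earlier point. All answers are therefore those of $f$. We have $f(0)=-\eps'$ and $f(1)\ge\eta-\eps'=\eps'$, so $f\in\C(L,\eps)$. The output lies outside the final interval $(a,b)$, and hence $|f(x_{n+1})|\ge\eps'>\eps$.
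\end{proof}

\section{Proof of Results in Section~\ref{sec:rate}}

We use three immediate properties of \eqref{eq:T}. First, $M_R(v)$ is nondecreasing in $v$. Second, $M_R$ and $\T R$ are monotone in $R$. Third, for $c>0$ and $R^c(v)=R(cv)$,
\begin{equation}\label{eq:scale}
M_{R^c}(v)=cM_R(cv)\qquad\text{and}\qquad\T(R^c)=(\T R)^c .
\end{equation}
The numerical bounds on $\lambda$ come from two comparison functions.

\begin{lemma}\label{lem:compare}
Let $S(v)=(1+v)^5$. Let $\hat S(v)=(1+v)^6$ for $v\le7/22$ and $\hat S(v)=\infty$ otherwise. Then $M_S(0)=5(\lambda_0-1)$, and for all $v>0$,
\[
\T S(v)\ge S(\lambda_0v),\qquad \T\hat S(v)\le\hat S(7v/2).
\]
\end{lemma}

\begin{proof}
Write $w=v/(1+v)$ and $\kappa=\lambda_0-1=(5/4)^4$. The infimum defining $M_S(v)$ is attained at $y=(1+5v)/4$ and equals $5\kappa(1+v)^4$. After division by $(1+v)^5$, the first inequality becomes $(1+\kappa w)^5\le1+5\kappa w(1-w)^{-5}$. Equivalently,
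\[
1+2\kappa w+2\kappa^2w^2+\kappa^3w^3+\tfrac15\kappa^4w^4\le(1-w)^{-5}=1+5w+15w^2+35w^3+70w^4+\cdots .
\]
This holds term by term because $\kappa<5/2$.

The second inequality is trivial unless $v\le1/11$, that is, $w\le1/12$. In that range, $y=(1+6v)/5\le17/55<7/22$. Using this $y$ gives $M_{\hat S}(v)\le5(6/5)^6(1+v)^5\le15(1+v)^5$. It therefore suffices to show that
\[
1+15w(1-w)^{-6}\le\bigl(1+\tfrac52w\bigr)^6 .
\]
In the series $(1-w)^{-6}=1+6w+21w^2+56w^3+\cdots$, consecutive coefficients from $56$ onward have ratio at most $9/4$. Since $56/(1-3/16)<69$, the series is at most $1+6w+21w^2+69w^3$. On the other hand,
\[
\frac{(1+\frac52w)^6-1}{15w}\ge1+\tfrac{25}4w+\tfrac{125}6w^2+39w^3 .
\]
The second polynomial exceeds the first by $w(\frac14-\frac w6-30w^2)$, which is positive for $0<w\le1/12$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:rate}}]
Let $P_i(v)=1+vM_{R_i}(v)$, so that $R_n=R_0\prod_{i<n}P_i$. Since $P_i(v)\ge1+m_iv$, we have $R_n(v)\ge1+A_nv$. It follows that
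\begin{equation}\label{eq:double}
m_n\ge A_n\qquad\text{and}\qquad A_{n+1}\ge2A_n .
\end{equation}

\noindent\emph{Step 1: submultiplicativity.} Suppose that $m_iv<1$. Take any $y$ such that $\mu=R_i(y)/y$ satisfies $\mu v<1$. Then $y\ge1/\mu>v$, and
\[
M_{R_i}(v)\le\frac{\mu}{1-v/y}\le\frac{\mu}{1-\mu v}.
\]
Letting $\mu$ approach $m_i$ gives $P_i(v)\le1/(1-m_iv)$. Multiplying over $i\le n$, we obtain $R_{n+1}(v)\le1/(1-A_{n+1}v)$ whenever $A_{n+1}v<1$. In other words, $R_{n+1}\le R_1^c$ with $c=A_{n+1}$.

By monotonicity and \eqref{eq:scale}, $R_{n+k}\le R_k^c$ and $m_{n+k}\le cm_k$ for all $k\ge1$. As $m_0=1$,
\[
A_{n+j+1}=A_{n+1}+\sum_{k=1}^jm_{n+k}\le A_{n+1}A_{j+1}.
\]
By Fekete's lemma, $\lambda=\lim_nA_{n+1}^{1/n}$ exists and $A_{n+1}\ge\lambda^n$ for all $n$.

\smallskip\noindent\emph{Step 2: a reverse inequality.} Fix $k\ge1$. For $j\ge0$, let
\[
Y=4/A_k,\qquad y_j=2^{-j-1}Y,\qquad Q_j=R_{k+3+j}.
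\]
For $t\ge1$, the monotonicity of $M_{R_i}$ gives $P_i(ty)\ge1+t(P_i(y)-1)$. If $P_i(y)\ge3$, it follows that
\[
P_i(ty)\ge\bigl(\tfrac13+\tfrac23t\bigr)P_i(y)\ge t^{2/3}P_i(y).
\]
By \eqref{eq:double}, for $i\in\{k+j,k+j+1,k+j+2\}$ and $y\ge y_j$ we have $m_iy\ge2$, and so $P_i(y)\ge3$. The other factors of $Q_j$ are nondecreasing. Hence $Q_j(y)/y^2$ is nondecreasing on $[y_j,\infty)$, with infinite values allowed.

For $0\le v\le y_j/2$, the function $y^2/(y-v)$ is also nondecreasing on $[y_j,\infty)$. Therefore
\begin{equation}\label{eq:restrict}
M_{Q_j}(v)=\inf_{v<y\le y_j}\frac{Q_j(y)}{y-v}\qquad\text{for }0\le v\le y_{j+1}.
\end{equation}
We now show by induction on $j$ that $Q_j(v)\ge R_j(v/Y)$ for $v\le y_j$. For $j=0$, the right side equals $1$. If the statement holds for $j$, then \eqref{eq:restrict} gives
\begin{equation}\label{eq:Mlower}
M_{Q_j}(v)\ge M_{R_j}(v/Y)/Y\qquad\text{for }0\le v\le y_{j+1},
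\end{equation}
and substituting into \eqref{eq:T} gives the statement for $j+1$.

Taking $v=0$ in \eqref{eq:Mlower} and using \eqref{eq:double}, we obtain
\[
A_{k+j+4}\ge m_{k+3+j}\ge m_j/Y\ge A_kA_j/4 .
\]
Iterating gives $A_{i(k+4)+1}\ge(A_k/4)^i$ for all $i$. Hence $A_k\le4\lambda^{k+4}$, which completes the proof of \eqref{eq:growth}.

\smallskip\noindent\emph{Step 3: bounds on $\lambda$.} We have $R_1(v)\ge e^v\ge S(v/5)$ and $R_0(v)\le\hat S(v/3)$. By Lemma~\ref{lem:compare}, monotonicity and \eqref{eq:scale},
\[
R_{n+1}(v)\ge S(\lambda_0^nv/5)\qquad\text{and}\qquad R_n(v)\le\hat S\bigl((7/2)^nv/3\bigr).
\]
Thus $m_{n+1}\ge(\lambda_0-1)\lambda_0^n$ and $m_n\le(7/2)^nM_{\hat S}(0)/3$, where $M_{\hat S}(0)$ is finite. This proves $\lambda_0\le\lambda\le7/2$. The estimate for $N(L,\eps)$ follows from \eqref{eq:growth} and Theorem~\ref{thm:exact}.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:rule}}]
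Define $\Psi=L(z-a)/5$ for a window and $\Psi=H(r^{1/5}-1)$ for a bracket. Since $1-1/r\le\ln r\le5(r^{1/5}-1)$, Lemma~\ref{lem:env} gives $0\le F(z)\le5\Psi$. Initially $\Psi=L/5$, so it suffices to show that each evaluation divides $\Psi$ by at least $\lambda_0$.

If $\Psi=0$, then $a=z$ is a root and the rule stays there. Otherwise let $\eta=\Psi/\lambda_0$. A bracket is $S$-small exactly when its potential is at most $\eta$. If the current state is a bracket, then $r=S(\lambda_0\eta/H)$, so by Lemma~\ref{lem:compare} it is $\T S$-small but not $S$-small. If it is a window, then $L(z-a)=(5+M_S(0))\eta$. In both cases \eqref{eq:rule} is the point prescribed by Proposition~\ref{prop:step} with $R=S$ and $A=5$. The new potential is therefore at most $\eta$.
\end{proof}

\section{Proof of Results in Section~\ref{sec:min}}

\subsection{Proof of Theorem~\ref{thm:min}(i)}

Nature plays the root-finding game in stages, on top of a line with a small negative slope. Fix integers $K,J\ge1$, let $\rho=1/(2A_{K+1})$, and consider a policy with budget $JK$.

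\smallskip\noindent\emph{Step 1: one stage.} Stage $j\in\{0,\ldots,J-1\}$ has an interval $I_j=[a_j,a_j+w_j]$ and a slope bound $\Lambda_j$. We start with $I_0=[0,1]$ and $\Lambda_0=L$. Use the definitions of Section~\ref{sec:worst} with $\Lambda_j$ in place of $L$ and with $\eta_j=\rho\Lambda_jw_j$ in place of $\eta$. The position
\[
\bigl(\Lambda_j(\cdot-a_j-w_j)^+,\ a_j,\ a_j+w_j,\ \infty\bigr)
\]
is $(K+1)$-hard. Nature applies Proposition~\ref{prop:nature} to the $K$ queries of the stage and reaches a $1$-hard position $(\Phi_j,a,z,b)$. All these queries lie outside $(a,b)$.

Let $\Lambda'=\Lambda_j$ if $b=\infty$, and $\Lambda'=\Phi_j(b)/(b-a)\le\Lambda_j$ otherwise. Since $A_1=1$ and $R_1(v)=1/(1-v)$, hardness gives $\Lambda'(z-a)>\eta_j$ in both cases. Set
\[
w_{j+1}=\eta_j/\Lambda',\qquad a_{j+1}=z-w_{j+1}>a,\qquad\Lambda_{j+1}=\Lambda'/2 .
\]
Then $I_{j+1}\subseteq I_j$, and $\Phi_j$ vanishes on $I_{j+1}$. Moreover, $\Lambda'\ge\rho\Lambda_j$ and $\Lambda_{j+1}w_{j+1}=(\rho/2)\Lambda_jw_j$. We also have
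\begin{equation}\label{eq:hidden}
\Lambda'(t-a_{j+1})^+\le\Phi_j(t)\qquad\text{for $t$ near any query of stage }j .
\end{equation}
Indeed, the left side vanishes near any point $t\le a$. For $t\ge b$, convexity gives $\Lambda'(t-a_{j+1})<\Lambda'(t-a)\le\Phi_j(t)$.

\smallskip\noindent\emph{Step 2: combining the stages.} Let $s_j=\rho\Lambda_j/2$. Define affine functions by $c_0(t)=-s_0t$ and
\[
c_{j+1}(t)=c_j(t)+(s_j-s_{j+1})(t-a_{j+1}),
\]
so that $c_j$ has slope $-s_j$. During stage $j$, Nature answers according to $\max_{i\le j}(c_i+\Phi_i)$, where $\Phi_j$ denotes the function just after the update for the current query.

Let $U_j(t)=c_j(t)+\Lambda_j(t-a_j)^+$. Throughout stage $j$, we have $c_j+\Phi_j\le U_j$. Since $0\le s_j-s_{j+1}\le\Lambda'/2$,
\[
U_{j+1}(t)\le c_j(t)+\Lambda'(t-a_{j+1})^+\le U_j(t).
\]
Together with \eqref{eq:hidden}, this shows that taking a maximum with any function bounded by $U_{j+1}$ changes nothing near the queries of stage $j$. In particular, later stages are consistent with earlier answers.

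\smallskip\noindent\emph{Step 3: two indistinguishable functions.} For $p\in\{a_J,a_J+w_J\}$, define
\[
f_p(t)=\max\Bigl\{\max_{i<J}\bigl(c_i(t)+\Phi_i(t)\bigr),\ c_J(t)+2s_J(t-p)^+\Bigr\}.
\]
Both functions are convex and $L$-Lipschitz. The last term is at most $U_J$, so both are consistent with all the answers. On $I_J$, every $\Phi_i$ with $i<J$ vanishes, and $c_i\le c_J$. Hence $f_p(p)=c_J(p)$, while $f_p(t)\ge c_J(p)+s_J|t-p|$ for all $t$.

The output is at distance at least $w_J/2$ from one of the two values of $p$. For that function, its error is at least
\[
\frac{s_Jw_J}{2}=\frac L2\,(4A_{K+1})^{-J-1}.
\]
Given a successful policy with budget $n$, take $J=\lceil n/K\rceil$. We obtain
\[
n\ge K\left(\frac{\log(L/(2\eps))}{\log(4A_{K+1})}-2\right).
\]
Letting $L/\eps\to\infty$ and then $K\to\infty$ proves (i), by Theorem~\ref{thm:rate}. \qed

\subsection{Proof of the Remaining Parts of Theorem~\ref{thm:min}}

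\noindent\textbf{Part (ii).} Evaluate both endpoints. Unless one of them is optimal, we have points $a<b$ with $g_a<0<g_b$. Let $w=b-a$. The quantities in \eqref{eq:D} are nonnegative, and $D+D'=(g_b-g_a)w$.

The tangents at $a$ and $b$ meet at $a+D'/(g_b-g_a)$, and their common value there is at most $\min f$. Hence
\[
f(a)-\min f\le\frac{|g_a|D'}{|g_a|+g_b},\qquad f(b)-\min f\le\frac{g_bD}{|g_a|+g_b}.
\]
Multiplying these bounds shows that the better endpoint has error at most $\frac12\sqrt{DD'}$. We may therefore assume $DD'>0$.

Evaluate $x=a+\theta w$, where $\theta/(1-\theta)=(D'/D)^{2/3}$, and let $g$ be the subgradient returned. If $g=0$, then $x$ is optimal. Suppose $g>0$, and let $D_1,D_1'$ be the quantities \eqref{eq:D} for the new interval $[a,x]$. We have $D_1+D_1'=(g-g_a)\theta w$. The inequality $f(b)\ge f(x)+g(b-x)$ can be written as $(g-g_a)(1-\theta)w\le D-D_1$. Eliminating $g$ gives $D_1+(1-\theta)D_1'\le\theta D$. By the inequality of arithmetic and geometric means,
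\[
D_1D_1'\le\frac{\theta^2D^2}{4(1-\theta)}=\frac{\sqrt{\theta(1-\theta)}}{4}\,DD'\le\frac{DD'}8 .
\]
The case $g<0$ is symmetric. Initially $D+D'\le2L$, so after $n+2$ evaluations the error is at most $(L/2)\,8^{-n/2}$.

\medskip\noindent\textbf{Part (iii).} Let $\tilde f$ be the piecewise linear interpolant of $f$ on a uniform grid of mesh at most $\eps/(2L)$. It is convex and $L$-Lipschitz, and $f\le\tilde f\le f+\eps/2$. Two values of $f$ determine the value and a subgradient of $\tilde f$ at any point. Apply (ii) to $\tilde f$ with accuracy $\eps/2$.

\medskip\noindent\textbf{Part (iv).} Evaluate $f(1)$ and stop if $f(1)-\min f\le\eps$. Otherwise let $x^*$ be a minimizer, and define
\[
F(t)=f(\max\{t,x^*\})-\min f-\eps/2 .
\]
This function is convex and $L$-Lipschitz, and $(0,1)$ is a window for it. One first-order evaluation of $f$ determines $F(t)$: it equals $f(t)-\min f-\eps/2$ if the subgradient is positive, and $-\eps/2$ otherwise. By \eqref{eq:suff} and \eqref{eq:growth}, $\log_\lambda(L/\eps)+O(1)$ evaluations yield a point $z$ with $0\le F(z)\le\eps/2$. Then $z>x^*$, and so $f(z)-\min f\le\eps$.

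\medskip\noindent\textbf{Functions of bounded variation.} The lower bound carries over because an $L$-Lipschitz function on $[0,1]$ has variation at most $L$.

For the upper bound, note that a subgradient at $t\in(0,1/2]$ lies in $[-L/t,2L]$. We stop whenever a subgradient vanishes. Evaluate $1/2$, and assume by symmetry that the subgradient there is positive. Next evaluate $2^{-k}$, where $k=\lceil\log_2(2L/\eps)\rceil$. If the subgradient there is positive, this point has error at most $2L\cdot2^{-k}\le\eps$.

Otherwise, a binary search on the exponent uses $O(\log k)$ evaluations to find $\delta\le1/4$ with a negative subgradient at $\delta$ and a positive one at $2\delta$. On $[\delta,2\delta]$ we have $D+D'\le(L/\delta+2L)\delta\le2L$, and the policy of part (ii) applies. \qed

\end{document}
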